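# A SHORT PROOF OF THE EXACTLY ADAPTIVE MINIMAXITY OF GENERAL EMPIRICAL BAYES WAVELET ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Zhang (2005) proved that a blockwise general empirical Bayes estimator adapts to the risk of the best separable rule, and to the exact minimax risk, in Besov balls of all smoothness and shape indices. We give a short, self-contained proof for the same estimator and the same range of indices. In the upper bound, one integration by parts controls the cost of truncating the estimated density. In the lower bound, an i.i.d. prior is conditioned on an $\ell_p$ ball in a dimension chosen by the pigeonhole principle. The proof also saves a logarithmic factor in one term of the oracle inequality. It reduces the bound on the excess of the ideal risk over the minimax risk from order $N^{2/3}$ to order $N^{1/2}$, up to logarithms, where $N$ is the effective dimension.

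## 1. Introduction

Consider the observations

$$
y_{jk}=\beta_{jk}+\varepsilon z_{jk},\qquad 1\le k\le n_j\equiv 2^j\vee 1,\quad j\ge -1,\tag{1.1}
$$

with known $\varepsilon>0$ and independent standard normal $z_{jk}$. This is the white noise model in a wavelet basis. An estimator has risk $R^{(\varepsilon)}(\hat\beta,\beta)\equiv\sum_{j,k}E(\hat\beta_{jk}-\beta_{jk})^2$, and it is *separable* if $\hat\beta_{jk}=t_j(y_{jk})$ for nonrandom Borel functions $t_j$. The *ideal risk* at $\beta$ and the *minimax risk* in a class $B$ are

$$
R^{(\varepsilon,*)}(\beta)\equiv\inf_{\hat\beta\ \mathrm{separable}}R^{(\varepsilon)}(\hat\beta,\beta),\qquad
\mathcal R^{(\varepsilon)}(B)\equiv\inf_{\hat\beta}\sup_{\beta\in B}R^{(\varepsilon)}(\hat\beta,\beta).
$$

Write $\beta_{[j]}\equiv(\beta_{jk},k\le n_j)$ and $s\equiv\alpha+1/2$. The Besov balls are

$$
B^\alpha_{p,q}(C)\equiv\{\beta:\|\beta\|^\alpha_{p,q}\le C\},\qquad
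\|\beta\|^\alpha_{p,q}\equiv\big\|\big(n_j^{s-1/p}\|\beta_{[j]}\|_p\big)_{j\ge-1}\big\|_q,
$$

with indices in the range

$$
0<\alpha<\infty,\qquad 1/s<p\le\infty,\qquad 0<q\le\infty,\qquad 0<C<\infty.\tag{1.2}
$$

Zhang (2005) constructed a general empirical Bayes (GEB) estimator $\hat\beta^{(\varepsilon)}$ that does not depend on these indices. His main result is an oracle inequality for it, with the conclusion that, for every Besov ball $B$ in the range (1.2) and as $\varepsilon\to0$,

$$
\sup_{\beta\in B}\{R^{(\varepsilon)}(\hat\beta^{(\varepsilon)},\beta)-R^{(\varepsilon,*)}(\beta)\}=o(1)\,\mathcal R^{(\varepsilon)}(B),\tag{1.3}
$$

$$
\sup_{\beta\in B}R^{(\varepsilon)}(\hat\beta^{(\varepsilon)},\beta)=(1+o(1))\,\mathcal R^{(\varepsilon)}(B).\tag{1.4}
$$

These properties are called *uniform ideal adaptation* and *exactly adaptive minimaxity*.

We prove the oracle inequality, (1.3) and (1.4), with remainders of the same or smaller order. Two observations shorten the argument. First, a normal mixture density $f$ satisfies $(\log f)''\ge-1$. Its Fisher information on the set $\{f\le\rho\}$ is therefore at most $\int\min(f,\rho)$. Second, let $P_m$ be the probability that $m$ independent draws from the coordinates of $\theta\in\mathbb R^n$ have $\ell_p$ norm at most $\|\theta\|_p$. Since $P_{n-1}\ge1/n$, the ratio $P_m/P_{m-1}$ is close to one for some $m$ close to $n$. In that dimension, the constraint is of little help in estimating any one coordinate.

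Section 2 defines the estimator, Section 3 states the results and Section 4 discusses earlier work. Section 5 treats a single resolution level, with proofs in the Appendix. Section 6 sums over levels. We use only textbook tools, such as the Plancherel identity and Hoeffding's inequality.

Throughout, $\log_+x\equiv1\vee\log x$, $\ell_n\equiv\log_+n$, $p'\equiv p\wedge2$, and $Z$ is a standard normal variable with density $\varphi$. The letter $M$ denotes constants that depend at most on the tuning parameters of Section 2, and $A\lesssim A'$ means $A\le MA'$. We write $\lesssim_{\alpha,p}$ when the constant may also depend on $(\alpha,p)$.

## 2. The block GEB estimator

Fix tuning parameters $n_*\ge2$, $\rho_0>0$, $b_0>0$ and $-1<\eta_n\to0$. For a block of $n\ge n_*$ standardized observations $X_1,\dots,X_n$, set

$$
a\equiv\sqrt{2\log n},\qquad \rho\equiv(1+\eta_n)\rho_0\frac{a}{\sqrt n},\qquad b\equiv b_0\frac{\log n}{\sqrt n},\tag{2.1}
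$$

$$
\hat f(x)\equiv\frac1n\sum_{k=1}^n\frac{\sin\{a(x-X_k)\}}{\pi(x-X_k)},\qquad
\hat g\equiv\frac{\hat f'}{\hat f\vee\rho},\qquad
\hat\kappa\equiv1-\frac{\sqrt2}{n}\sum_{k=1}^ne^{-X_k^2/2}.\tag{2.2}
$$

We call $x+\hat g(x)$ the *kernel rule* and $S_\lambda(x)\equiv\operatorname{sgn}(x)(|x|-\lambda)^+$ the *threshold rule*. Zhang's hybrid of the two is

$$
\hat t(x)\equiv\begin{cases}x+\hat g(x),&\hat\kappa>b,\\ S_a(x),&\hat\kappa\le b.\end{cases}\tag{2.3}
$$

The GEB estimator is $\hat\beta^{(\varepsilon)}_{jk}\equiv\varepsilon\hat t_{[j]}(y_{jk}/\varepsilon)$, where $\hat t_{[j]}$ is computed from $X_k=y_{jk}/\varepsilon$, $k\le n_j$. Blocks with $n_j<n_*$ use the maximum likelihood or James–Stein estimator. For these we need only that the block risk is at most $n_j\varepsilon^2$.

## 3. The oracle inequality and adaptation

**3.1. The oracle inequality.** For a distribution $G$, let $\overline G(x)\equiv G\{u:|u|>x\}$ and $\mu_p(G)\equiv(\int|u|^p\,dG)^{1/p}$. Define

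$$
r(n,G)\equiv\min\left\{1,\ \int(u^2\wedge\ell_n)\,dG(u),\ \frac{\ell_n^2}{\sqrt n}+\inf_{x\ge0}\Big[\overline G(x)+x\sqrt{\ell_n/n}\Big]\right\}.\tag{3.1}
$$

Let $G_j$ be the empirical distribution of the coordinates of $\beta_{[j]}/\varepsilon$, and put

$$
\Sigma^{(\varepsilon)}(\beta)\equiv\sum_j\big\{n_j\,r(n_j,G_j)+\ell_{n_j}^{-3/2}\big\}.
$$

**THEOREM 3.1.** *For all $\beta$, all $\varepsilon>0$ and arbitrary finite block sizes $n_j$,*

$$
R^{(\varepsilon)}(\hat\beta^{(\varepsilon)},\beta)\le R^{(\varepsilon,*)}(\beta)+M\varepsilon^2\,\Sigma^{(\varepsilon)}(\beta).\tag{3.2}
$$

This contains Theorem 7.1 of Zhang (2005), the strongest form of his oracle inequality, in which the coefficient of $x$ is $(\log n)^{3/2}/\sqrt n$. To obtain the moment form, his Theorem 3.1, suppose $\mu_p(G)\le\mu$. Then $\mu_{p'}(G)\le\mu$, so $\overline G(x)\le(\mu/x)^{p'}$. Also $u^2\wedge\ell_n\le|u|^{p'}\ell_n^{1-p'/2}$. Balancing the two terms in the infimum gives

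$$
r(n,G)\le\min\left\{1,\ \mu^{p'}\ell_n^{1-p'/2},\ \frac{\ell_n^2}{\sqrt n}+2\Big(\mu\sqrt{\ell_n/n}\Big)^{p'/(p'+1)}\right\}.\tag{3.3}
$$

**3.2. Ideal and minimax adaptation.** Let $B=B^\alpha_{p,q}(C)$ satisfy (1.2), and let $0<\varepsilon\le C$. Set

$$
U\equiv C/\varepsilon,\qquad L\equiv\log_+U,\qquad N\equiv U^{1/s},\qquad \nu\equiv2s-1/p'.
$$

**THEOREM 3.2.** *For every $\beta\in B$,*

$$
R^{(\varepsilon)}(\hat\beta^{(\varepsilon)},\beta)\le\min\{R^{(\varepsilon,*)}(\beta),\ \mathcal R^{(\varepsilon)}(B)\}+M\varepsilon^2\,\Sigma^{(\varepsilon)}(\beta),\tag{3.4}
$$

$$
\Sigma^{(\varepsilon)}(\beta)\lesssim_{\alpha,p}U^{1/\nu}L^{2-(1/2+1/p')/\nu}+(U\sqrt L)^{1/(\alpha+1)}.\tag{3.5}
$$

*Moreover, $\mathcal R^{(\varepsilon)}(B)\gtrsim\varepsilon^2N$. Consequently, (1.3) and (1.4) hold in the whole range (1.2).*

**REMARK.** This contains Theorems 3.3 and 3.4 of Zhang (2005), with the rates of his Theorems 7.2 and 7.4. The first term of (3.5) agrees with his, and it dominates the second when $\alpha p'\le1$. When $\alpha p'>1$, the second term carries $L^{1/(2\alpha+2)}$ in place of his $L^{3/(2\alpha+2)}$. The constant in (3.4) is free of $(\alpha,p,q,C)$. We do not reproduce his explicit formulas for the dependence of the evaluated series on the indices; see the remark ending Section 6.

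**3.3. Ideal risks, superefficiency and dominance.** The next result is not needed for Theorem 3.2, but follows from the same bounds.

**THEOREM 3.3.** *In the setting of Theorem 3.2,*

$$
\sup_{\beta\in B}R^{(\varepsilon,*)}(\beta)\lesssim_{\alpha,p}\varepsilon^2N,\qquad
\sup_{\beta\in B}R^{(\varepsilon,*)}(\beta)-\mathcal R^{(\varepsilon)}(B)\lesssim_{\alpha,p}\varepsilon^2\sqrt N\,L.\tag{3.6}
$$

*If $q<\infty$ and $K$ is $\|\cdot\|^\alpha_{p,q}$-compact, then $\sup_{\beta\in K}R^{(\varepsilon)}(\hat\beta^{(\varepsilon)},\beta)=o(\varepsilon^{2\alpha/s})$.*

Theorem 7.3 of Zhang (2005) bounds the difference in (3.6) by a multiple of $\varepsilon^2(NL)^{2/3}$. The last assertion is his superefficiency theorem. His dominance theorem is immediate from (1.3): if a competitor has risk at least $R^{(\varepsilon,*)}(\beta)-o(\varepsilon^2N)$ uniformly in a subset of $B$, it can improve on the GEB estimator there by at most $o(\varepsilon^2N)$.

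## 4. Related work

The comparison with separable rules is due to Robbins (1951, 1956), and the kernel rule to Zhang (1997). The upper bound of Zhang (2005) modifies several results of the 1997 paper. It controls the truncation error by decomposing the mixture and studying regions where a component is monotone. His lower bound combines a modulus of continuity for the Bayes risk, truncation of the prior, a large deviation bound and a scaling inequality of Donoho and Johnstone (1994b). Lemma 5.1 and Theorem 5.2 below replace these two arguments. We have not found the integral inequality in Lemma 5.1, or the choice of dimension in Theorem 5.2, in earlier work. We do not treat Zhang's extensions to regression and to random signals.

Several ingredients are borrowed. The Fourier analysis of $\hat f$ and the pointwise bound in Lemma 5.1 go back to Zhang (1997). From Zhang (2005) we keep the comparison of $f$ with $\hat f\vee\rho$, the concentration argument for $\hat\kappa$, the summation over levels and the deduction of superefficiency. Lemma 5.2 is essentially due to Donoho and Johnstone (1994a). Replacing one observation by an independent copy is a standard device; see Efron and Stein (1981) and Bousquet and Elisseeff (2002). Brown and Greenshtein (2009) analyze a Gaussian-kernel rule by first applying it to fresh observations, and they also consider clipping an estimate near the observation. Conditioning a product prior on the parameter set is the classical method of Pinsker (1980) and Donoho and Johnstone (1994b, 1998). There the constraint is made to hold with probability tending to one, whereas probability $1/n$ suffices here.

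Later work obtains smaller regrets for other estimators. Jiang and Zhang (2009) treat the nonparametric maximum likelihood rule through Hellinger convergence rates and a recursive inequality for derivatives. Jiang and Zhang (2013) carry that rule to function estimation. Chen and Wu (2026) replace the recursion by polynomial approximation for compactly supported and light-tailed priors. Ignatiadis and Kankanala (2026) obtain compound regret bounds for a nonparametric Bayes rule when the means are bounded. Our argument requires neither entropy bounds nor approximation theory, and it applies to every mean vector.

## 5. Compound estimation in a single block

Let $X_k\sim N(\theta_k,1)$, $k\le n$, be independent, and let $G$ be the empirical distribution of the deterministic $\theta_k$. Let $Y=\xi+Z$, with $\xi\sim G$ independent of $Z$. For a nonrandom rule $t$, put

$$
R(t,G)\equiv E\{t(Y)-\xi\}^2=\frac1n\sum_{k=1}^nE\{t(X_k)-\theta_k\}^2,\qquad R^*(G)\equiv\inf_tR(t,G).
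$$

Let $f(x)\equiv\int\varphi(x-u)\,dG(u)$ be the density of $Y$, and let $g\equiv f'/f$. Differentiation gives the familiar formulas

$$
E(\xi\mid Y=x)=x+g(x),\qquad \operatorname{Var}(\xi\mid Y=x)=1+g'(x).\tag{5.1}
$$

The first implies

$$
R(t,G)=R^*(G)+\int\{t(x)-x-g(x)\}^2f(x)\,dx.\tag{5.2}
$$

Taking $t(x)=x$ shows that $R^*(G)\le1$ and $\int g^2f\le1$.

**5.1. The kernel rule.** Both parts of the following lemma come from the inequality $g'\ge-1$.

**LEMMA 5.1.** *We have $g^2\le2\log(1/f)$ and, for every $\rho>0$,*

$$
\int_{\{f\le\rho\}}g^2f\le\int(f\wedge\rho).\tag{5.3}
$$

**PROPOSITION 5.1.** *Let $R_{\rm ker}\equiv n^{-1}\sum_kE\{X_k+\hat g(X_k)-\theta_k\}^2$. For $n\ge n_*$ and all $x\ge0$,*

$$
R_{\rm ker}-R^*(G)\lesssim\overline G(x)+x\sqrt{\ell_n/n}+\ell_n/\sqrt n.\tag{5.4}
$$

**5.2. The hybrid rule.** The last term of (5.4), multiplied by $n$, is not summable over levels. Thresholding removes it in blocks with little signal.

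**LEMMA 5.2.** *For $\lambda>0$,*

$$
R(S_\lambda,G)\le\int\{u^2\wedge(1+\lambda^2)\}\,dG(u)+4\lambda^{-3}\varphi(\lambda).\tag{5.5}
$$

*In particular, for $n\ge2$,*

$$
R(S_a,G)\lesssim\int(u^2\wedge\ell_n)\,dG(u)+n^{-1}\ell_n^{-3/2}.\tag{5.6}
$$

**THEOREM 5.1.** *For $n\ge n_*$, the rule (2.3) satisfies*

$$
\frac1n\sum_{k=1}^nE\{\hat t(X_k)-\theta_k\}^2-R^*(G)\lesssim r(n,G)+n^{-1}\ell_n^{-3/2}.
$$

**5.3. Bayes risks in $\ell_p$ balls.** The lower bound holds for each vector separately, with a constant free of $p$ and of the radius.

**THEOREM 5.2.** *Let $\theta\in\mathbb R^n$, $0<p\le\infty$ and $V\equiv nR^*(G)$. There is a finitely supported prior on $\{u\in\mathbb R^n:\|u\|_p\le\|\theta\|_p\}$ whose Bayes risk, for the sum of squared errors in the model $N(u,I_n)$, is at least*

$$
V-M\ell_n\sqrt V,
$$

*where $M$ is an absolute constant.*

## 6. Risk inequalities in Besov balls

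Put $V_j\equiv n_jR^*(G_j)$, so that $R^{(\varepsilon,*)}(\beta)=\varepsilon^2\sum_jV_j$.

**PROOF OF THEOREM 3.1.** Multiply the bound of Theorem 5.1 by $\varepsilon^2n_j$ and sum over $j$. A block with $n_j<n_*$ has risk at most $\varepsilon^2n_j\lesssim\varepsilon^2\ell_{n_j}^{-3/2}$. $\square$

**PROOF OF THEOREM 3.2.** Fix $\beta\in B$. Apply Theorem 5.2 to each $\beta_{[j]}/\varepsilon$, rescale by $\varepsilon$ and take the product of the resulting priors. The product is supported in $B$, since no $\|\beta_{[j]}\|_p$ has increased. By independence, its Bayes risk is the sum of the nonnegative Bayes risks of the levels. Hence

$$
R^{(\varepsilon,*)}(\beta)\le\mathcal R^{(\varepsilon)}(B)+M\varepsilon^2\sum_j\min\big\{V_j,\ \ell_{n_j}\sqrt{V_j}\big\}.\tag{6.1}
$$

The $j$th summand is at most $\min\{n_j,V_j,\ell_{n_j}\sqrt{n_j}\}$, and it vanishes if $n_j=1$. Bounding $V_j$ by (5.6) shows that the sum is at most $M\Sigma^{(\varepsilon)}(\beta)$. With (3.2), this proves (3.4).

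For (3.5) we use only (3.3) and

$$
\mu_{p'}(G_j)\le\mu_p(G_j)\le Un_j^{-s},\tag{6.2}
$$

so we may assume $p=p'$. Note that $sp>1$ and $\nu>s$. Let

$$
n_0\equiv(UL^{-1/2-1/p})^{2/\nu},\qquad T\equiv\sqrt{n_0}\,L^2=U^pn_0^{1-sp}L^{1-p/2},
$$

where $n_0$ is a cutoff, not a block size. Then $T\ge1$ is the first term of (3.5), and $\log_+n_0\lesssim L$. Also $\sum_j\ell_{n_j}^{-3/2}\lesssim1$. Above the cutoff, the second entry of (3.3) gives

$$
\sum_{n_j>n_0}n_jr(n_j,G_j)\le\sum_{n_j>n_0}U^pn_j^{1-sp}\ell_{n_j}^{1-p/2}\lesssim_{\alpha,p}T.
$$

There are $O(L)$ other levels. For them the first and third entries give

$$
n_jr(n_j,G_j)\lesssim\sqrt{n_j}\,L^2+\min\{n_j,d(n_j)\},\qquad
d(n)\equiv(U\sqrt L)^{p/(p+1)}n^{(1-\alpha p)/(p+1)}.
$$

The terms $\sqrt{n_j}L^2$ sum to $O(T)$. If $\alpha p\le1$, then $d$ is nondecreasing and equals $T/L$ at the cutoff, so the minima also sum to $O(T)$. If $\alpha p>1$, the minima form two geometric progressions that meet at the solution $n=(U\sqrt L)^{1/(\alpha+1)}$ of $d(n)=n$. Their sum is at most a multiple of this value. This proves (3.5).

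Finally, choose $j\ge0$ with $N/2<n_j\le N$. Let the coefficients at this level be independent and uniform on $\{-\varepsilon,\varepsilon\}$, and let all others be zero. The Besov norm is $\varepsilon n_j^s\le C$, and the Bayes risk is a positive absolute multiple of $\varepsilon^2n_j$. Thus $\mathcal R^{(\varepsilon)}(B)\gtrsim\varepsilon^2N$. Since $\nu>s$ and $\alpha+1>s$, the right-hand side of (3.5) is $o(N)$. Now (3.4) gives (1.4). It also gives (1.3), whose left-hand side is nonnegative because $0\in B$. $\square$

**PROOF OF THEOREM 3.3.** For $n_j\le N$, use $V_j\le n_j$. For $n_j>N$, use (5.5) with $\lambda^2=1+4\log(n_j/N)$, together with (6.2):

$$
V_j\lesssim n_j(N/n_j)^{sp'}(1+\lambda^2)+N^2/n_j\lesssim_{\alpha,p}N(N/n_j)^\gamma,
$$

where $\gamma\equiv\min\{1,(sp'-1)/2\}>0$. Therefore $\sum_jV_j\lesssim_{\alpha,p}N$ and $\sum_j\ell_{n_j}\sqrt{V_j}\lesssim_{\alpha,p}\sqrt NL$. With (6.1), this proves (3.6).

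A compact set $K$ lies in a Besov ball, so by Theorem 3.2 it suffices to bound the ideal risk in $K$. Given $c>0$, Dini's theorem provides a $J$ such that the part of every $\beta\in K$ above level $J$ has Besov norm at most $c$. For $\varepsilon\le c$, (3.6) then gives

$$
\sup_{\beta\in K}R^{(\varepsilon,*)}(\beta)\lesssim_{\alpha,p}2^J\varepsilon^2+c^{1/s}\varepsilon^{2\alpha/s}.
$$

Divide by $\varepsilon^{2\alpha/s}$, let $\varepsilon\to0$, and then let $c\to0$. $\square$

**REMARK.** The constant in (3.5) cannot stay bounded near the boundary $sp=1$, even for $p=q=1$. Take $n=2^j$, $\alpha=1/2+1/j$ and a single nonzero coefficient $4a\varepsilon$ at level $j$, so that $\beta\in B$ with $U=8a$. By (A.3) below, the threshold rule is selected with probability tending to one as $j\to\infty$. The risk is thus at least $(1-o(1))a^2\varepsilon^2$. The rule $t(x)=4aI\{x>2a\}$ shows that the ideal risk is $o(\varepsilon^2)$. Hence the regret is at least of order $\varepsilon^2U^2$. Formula (7.9) of Zhang (2005), as printed, would give $O(\varepsilon^2UL^3)$ along this sequence, so its stated uniformity in $\alpha$ needs correction. This does not affect the result for any fixed ball.

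## APPENDIX

**PROOF OF LEMMA 5.1.** By (5.1), $(\log f)''=g'\ge-1$. Since $f\le1$, Taylor's formula gives

$$
0\ge\log f(x+g(x))\ge\log f(x)+g^2(x)/2.
$$

The function $f\wedge\rho$ is absolutely continuous, with derivative $gf\,I\{f\le\rho\}$ almost everywhere. Hence

$$
\int_{\{f\le\rho\}}g^2f=\int g\,(f\wedge\rho)'=-\int g'\,(f\wedge\rho)\le\int(f\wedge\rho).
$$

The integration by parts is justified because $G$ has finite support, so that $g'$ is bounded and $f$ has Gaussian tails. $\square$

**PROOF OF PROPOSITION 5.1.** By (2.1), $\rho\asymp a/\sqrt n$ and $a^2\asymp\ell_n$.

*Step 1: the density error.* Let $D\equiv\hat f-f$ and $Q\equiv\int(D'^2+a^2D^2)$. Then

$$
\|D\|_\infty^2\le2\int|DD'|\le Q/a.
$$

The Fourier transform of $\hat f$ is $\hat\psi(u)I\{|u|\le a\}$, where $\hat\psi(u)\equiv n^{-1}\sum_ke^{iuX_k}$. That of $f$ is $\psi=E\hat\psi$, and $|\psi(u)|\le e^{-u^2/2}$. By the Plancherel identity,

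$$
Q\lesssim a^2\int_{-a}^a|\hat\psi-\psi|^2\,du+\int_{|u|>a}u^2e^{-u^2}\,du.
$$

The last integral is at most $Me^{-a^2/2}=M/n$. Since $\hat\psi(u)$ is an average of independent bounded variables, $E|\hat\psi(u)-\psi(u)|^4\lesssim n^{-2}$. Minkowski's inequality now yields

$$
(EQ^2)^{1/2}\lesssim a^3/n\lesssim a\rho^2.\tag{A.1}
$$

*Step 2: the risk at a fresh observation.* With $h\equiv\hat f\vee\rho$,

$$
\hat g-g=\frac{D'}{h}+g\,\frac{f-h}{h}.
$$

Where $f\le\rho$, we have $|f-h|/h\le1$. Where $f>\rho$, we have $|f-h|\le|D|$, and $g^2\le2\log(1/\rho)\lesssim a^2$ by Lemma 5.1. Everywhere $f\le h+|D|$, so

$$
f/h^2\le\rho^{-1}+\rho^{-2}\sqrt{Q/a}.
$$

These bounds and (5.3) give

$$
\int(\hat g-g)^2f\le2\int(f\wedge\rho)+MQ\Big(\rho^{-1}+\rho^{-2}\sqrt{Q/a}\Big).
$$

Taking expectations and using (A.1), we obtain

$$
\Delta\equiv E\int(\hat g-g)^2f\le2\int(f\wedge\rho)+Ma\rho.\tag{A.2}
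$$

In particular $\Delta\lesssim1$, and so $E\int\hat g^2f\le2\Delta+2\lesssim1$.

*Step 3: replacing one observation.* Compute $\hat f_k$, $h_k$ and $\hat g_k$ from the sample in which $X_k$ is replaced by an independent copy. The random function $\hat g_k$ is independent of $X_k$ and has the same law as $\hat g$. Thus (5.2) gives

$$
\frac1n\sum_kE\{X_k+\hat g_k(X_k)-\theta_k\}^2=R^*(G)+\Delta,
$$

and likewise $n^{-1}\sum_kE\hat g_k^2(X_k)=E\int\hat g^2f\lesssim1$.

The kernel $\sin(ax)/(\pi x)=(2\pi)^{-1}\int_{-a}^ae^{iux}\,du$ is bounded by $a/\pi$, and its derivative by $a^2/(2\pi)$. Hence, pointwise,

$$
|\hat g-\hat g_k|=\frac{|\hat f'-\hat f_k'+\hat g_k(h_k-h)|}{h}\le\frac{a^2+a|\hat g_k|}{n\rho}\lesssim\frac{a+|\hat g_k|}{\sqrt n}.
$$

Since $R^*(G)+\Delta\lesssim1$, the triangle inequality in mean square gives

$$
R_{\rm ker}\le\Big(\sqrt{R^*(G)+\Delta}+Ma/\sqrt n\Big)^2\le R^*(G)+\Delta+Ma/\sqrt n.
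$$

Finally, $P\{|Z|>a\}\le1/n$, so for every $x\ge0$,

$$
\int(f\wedge\rho)\le2(x+a)\rho+P\{|Y|>x+a\}\le2(x+a)\rho+\overline G(x)+1/n.
$$

Inserting this in (A.2) proves (5.4). $\square$

**PROOF OF LEMMA 5.2.** The error $S_\lambda(u+Z)-u$ is the median of $Z-\lambda$, $-u$ and $Z+\lambda$. Its mean square $v(u)$ is even and tends to $1+\lambda^2$ as $u\to\infty$. For $u\ge0$,

$$
v'(u)=2uP\{|u+Z|<\lambda\}\in[0,2u].
$$

Thus $v(u)\le v(0)+\{u^2\wedge(1+\lambda^2)\}$. Moreover,

$$
v(0)=2\int_0^\infty w^2\varphi(\lambda+w)\,dw\le2\varphi(\lambda)\int_0^\infty w^2e^{-\lambda w}\,dw=4\lambda^{-3}\varphi(\lambda).
$$

Integration with respect to $G$ gives (5.5), and $\lambda=a$ gives (5.6). $\square$

**PROOF OF THEOREM 5.1.** Let $\kappa\equiv E\hat\kappa=\int(1-e^{-u^2/4})\,dG(u)$. Then

$$
\kappa\le\int(u^2\wedge1)\,dG\le5\kappa.
$$

The summands of $\hat\kappa$ lie in an interval of length $\sqrt2$, so Hoeffding's (1963) inequality gives

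$$
P\{|\hat\kappa-\kappa|>b/2\}\le2\exp\{-b_0^2(\log n)^2/4\}.\tag{A.3}
$$

This decays faster than any power of $n$, while $|\hat t(x)-x|\le a+a^2/\rho\lesssim n$. By the Cauchy–Schwarz inequality, the event in (A.3) contributes at most $Mn^{-2}$ to the average risk. Outside this event, the kernel rule is used only if $\kappa\ge b/2$, and the threshold rule only if $\kappa\le3b/2$. Since $R^*(G)\ge0$, the regret is at most

$$
\{R_{\rm ker}-R^*(G)\}\,I\{\kappa\ge b/2\}+R(S_a,G)\,I\{\kappa\le3b/2\}+Mn^{-2}.
$$

Suppose $\kappa\ge b/2$. Then (5.4) bounds $R_{\rm ker}-R^*(G)$ by a multiple of each entry of (3.1). For the first entry take $x=0$, and for the third take the infimum over $x$. For the second take $x=1$, and note that

$$
\overline G(1)+\ell_n/\sqrt n\lesssim\overline G(1)+\kappa\lesssim\int(u^2\wedge1)\,dG.
$$

Suppose $\kappa\le3b/2$. Then $\int(u^2\wedge\ell_n)\,dG\le5\ell_n\kappa\lesssim\ell_n^2/\sqrt n\lesssim1$. The second entry of (3.1) is therefore at most $Mr(n,G)$, and (5.6) completes the proof. $\square$

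**PROOF OF THEOREM 5.2.** Let $\xi_1,\dots,\xi_n$ be i.i.d. with distribution $G$. For $p=\infty$, their joint law is a prior on the ball with Bayes risk $V$. If $V\le4\ell_n^2$, any prior on the ball will do. Assume therefore that $p<\infty$ and $V>4\ell_n^2$. Then $\theta\ne0$ and $n\ge V>4$.

*Step 1: choice of the dimension.* Define

$$
A_m\equiv\Big\{\sum_{i\le m}|\xi_i|^p\le\|\theta\|_p^p\Big\},\qquad P_m\equiv P(A_m).
$$

Since $E|\xi_i|^p=\|\theta\|_p^p/n$, Markov's inequality gives $1=P_0\ge P_1\ge\dots\ge P_{n-1}\ge1/n$. Let $k\equiv\lceil n\ell_n/\sqrt V\rceil\le n-1$. The $k$ numbers $\log(P_{m-1}/P_m)$, $n-k\le m\le n-1$, sum to at most $\log n$. For one such $m$, therefore,

$$
1-\frac{P_m}{P_{m-1}}\le\log\frac{P_{m-1}}{P_m}\le\frac{\ell_n}{k}\le\frac{\sqrt V}{n}.\tag{A.4}
$$

Our prior is the law of $\xi^{(m)}\equiv(\xi_1,\dots,\xi_m,0,\dots,0)$ given $A_m$.

*Step 2: the Bayes risk.* Let $Y_i\equiv\xi^{(m)}_i+Z_i$, $i\le n$, where the $Z_i$ are i.i.d. standard normal and independent of the $\xi_i$. Let $\delta=\delta(Y_1,\dots,Y_n)$ be any estimator. With $a=\sqrt{2\log n}$, let $\tilde\delta_i$ be the point of $[Y_i-a,Y_i+a]$ nearest to $\delta_i$.

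Fix $i\le m$. If $|Z_i|\le a$, this interval contains $\xi_i$, so $|\tilde\delta_i-\xi_i|\le\min(|\delta_i-\xi_i|,2a)$. If $|Z_i|>a$, then $|\tilde\delta_i-\xi_i|\le2|Z_i|$.

Let $A^{(i)}\supseteq A_m$ be the event obtained by omitting the $i$th term from the sum defining $A_m$. It has probability $P_{m-1}$ and is determined by the pairs $(\xi_l,Z_l)$, $l\ne i$. Given these pairs, $\tilde\delta_i$ is a function of $Y_i$ alone, so its conditional mean squared error is at least $R^*(G)$. Hence

$$
\begin{aligned}
P_{m-1}R^*(G)&\le E\big[(\tilde\delta_i-\xi_i)^2I_{A^{(i)}}\big]\\
&\le E\big[(\delta_i-\xi_i)^2I_{A_m}\big]+4a^2(P_{m-1}-P_m)+4P_{m-1}E\big[Z^2I\{|Z|>a\}\big].
\end{aligned}
$$

Here $E[Z^2I\{|Z|>a\}]=2a\varphi(a)+P\{|Z|>a\}\lesssim a/n$. Divide by $P_{m-1}\ge P_m$, sum over $i\le m$ and apply (A.4):

$$
mR^*(G)\le E\big[\|\delta-\xi^{(m)}\|_2^2\,\big|\,A_m\big]+4a^2\sqrt V+Ma.
$$

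The last two terms total at most $M\ell_n\sqrt V$. The left-hand side is at least $V-kV/n\ge V-\ell_n\sqrt V-1$. Since $\delta$ is arbitrary, the theorem follows. $\square$
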